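\documentclass[11pt,aps,prd,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Tsallis holographic dark energy and the fate of the universe in $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory $f(R)=R+\lambda R^2-\sigma\mu R^{-n}$, with $\sigma=\pm1$, is studied in the presence of ordinary matter and of Tsallis holographic dark energy, $\rho=BH^{4-2\delta}$. A monotone function is constructed and used to classify the futures of all expanding flat solutions with $R>0$, for all positive values of the parameters. It is proved that the late power law of the model keeps its exponent exactly when $\delta<n+2$. For $\sigma=-1$, a necessary and sufficient condition for all solutions to approach this power law is given in closed form. For $1<\delta\le2$ and $B$ above an explicit threshold, the dark energy instead carries inflation into a stable de Sitter state without a ghost phase. For $\sigma=+1$, almost no solution can pass from high curvature to the power law.
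\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) describes gravity with great precision, but with ordinary matter alone it produces neither inflation nor the present acceleration of the universe. One response is to change the gravitational action, and the most direct change is $f(R)$ gravity; for reviews see \cite{Sot,Felice}. A term $\lambda R^2$ drives inflation \cite{Star}. The inverse power of $R$ introduced by Carroll, Duvvuri, Trodden and Turner (CDTT) gives a late power-law acceleration \cite{CDTT}. The two terms were combined by Nojiri and Odintsov \cite{NO}, and the result is also known as the generalized CDTT (gCDTT) model.

A second response is to add dark energy. In holographic models its density is fixed by the entropy of a horizon \cite{CKN,Li}. When the area law is replaced by the non-additive entropy of Tsallis and Cirto \cite{TC}, Tsallis Holographic Dark Energy (THDE) is obtained \cite{THDE}. Ens and Santos \cite{ES} placed THDE with the Hubble cutoff in the gCDTT model. They integrated the equations numerically for selected initial data and for the non-additivity parameters $\delta=1,4/3,3/2$. Their conclusion is that THDE alters the early expansion and leaves the late acceleration, $\omega_{eff}=-2/3$, unchanged.

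Several related problems have been investigated. For example, the CDTT attractor has been located in phase portraits \cite{Carroll2}, the two signs of the inverse power have been compared \cite{SH,Evans}, and the geometry of the flat phase space of a general $f(R)$ has been described \cite{SF}. Monotone functions have given the global dynamics of $R+\lambda R^2$ in vacuum \cite{ACU} and of $R^2$ with a perfect fluid \cite{ALM}. The models $R+\alpha R^n$ with integer $n$ have been treated in the Einstein frame \cite{CS}, and an $f(R)$ function has been reconstructed from a holographic density with the Hubble cutoff \cite{FHDE}. The gCDTT model with THDE has also been integrated numerically for the event horizon cutoff, where singularities at $f_{RR}=0$ were found \cite{AT}. None of these works determines the global dynamics of the model of \cite{ES}. The usual Einstein frame argument is not available for it, since the dark energy depends on the Hubble parameter of the Jordan frame and $f_R$ can change sign.

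In this paper that problem is solved analytically, for every power $n>0$, every $\delta>0$ and any finite mixture of fluids with constant non-negative equations of state. All possible ends of the evolution are found, and the exact range of validity of the conclusion of \cite{ES} is obtained. Outside this range THDE changes the late universe qualitatively. This already happens for the three values of $\delta$ used in \cite{ES}, once the amplitude of the dark energy exceeds an explicit value.

The remaining sections are arranged in the following way. In section II, the field equation and the gCDTT model are recalled. In section III, THDE is added and a dynamical system is written. In section IV, the results are stated and proved, first for both signs of $\sigma$ and then for each model. Section V contains the conclusions.

\section{$f(R)$ gravity theory}

The action is
\begin{equation}
S=\frac{1}{2\kappa}\int f(R)\sqrt{-g}\,d^4x+S_M ,
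\end{equation}
where $\kappa=8\pi G$ and $S_M$ describes the matter. Subscripts $R$ and $r$ denote derivatives, and the abbreviations $F=f_R(R)$ and $U=RF-f(R)$ are used. For a flat Friedmann--Robertson--Walker metric with scale factor $a(t)$ and $H=\dot a/a$, the Friedmann equation and the Ricci scalar are \cite{Sot,Felice}
\begin{equation}
3FH^2=\kappa\rho+\frac U2-3H\dot F,\qquad R=6(\dot H+2H^2).\label{Fried}
\end{equation}
When $H\neq0$, the other field equation follows from eq.~(\ref{Fried}) and energy conservation by the Bianchi identity. The expansion is described by the deceleration parameter $q=-1-\dot H/H^2$ and by $\omega_{eff}=-1-2\dot H/(3H^2)$.

The graviton is a ghost if $F<0$, and a passage through $F=0$ turns small anisotropies into a singularity; see \cite{ABS} and references therein. The Dolgov--Kawasaki instability appears if $f_{RR}<0$ \cite{DK,Far}.

\subsection{Generalized model}

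The function considered here is
\begin{equation}
f(R)=R+\lambda R^2-\sigma\frac{\mu}{R^n},\qquad \lambda,\mu,n>0,\quad \sigma=\pm1 .
\end{equation}
The model of \cite{ES} is the case $n=1$. Then
\begin{equation}
F=1+2\lambda R+\frac{\sigma n\mu}{R^{n+1}},\quad
f_{RR}=2\lambda-\frac{\sigma n(n+1)\mu}{R^{n+2}},\quad
U=\lambda R^2+\frac{\sigma(n+1)\mu}{R^n}.\label{FU}
\end{equation}
The action is singular at $R=0$, and acceleration requires $R>6H^2$. Hence only solutions with $R>0$ are relevant. For them $\dot H>-2H^2$, so an expanding universe keeps expanding.

\subsection{Curvature sectors}

For $\sigma=-1$, $f_{RR}$ is positive on $I_0=(0,\infty)$, and $F$ maps $I_0$ onto the real line. For $\sigma=+1$, $f_{RR}$ vanishes at
\begin{equation}
R_c=\left[\frac{n(n+1)\mu}{2\lambda}\right]^{1/(n+2)},
\end{equation}
where $F$ takes its minimum $F_c>0$. It is positive on $I_+=(R_c,\infty)$ and negative on $I_-=(0,R_c)$, and $F$ maps each of these intervals onto $(F_c,\infty)$.

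The three intervals are called sectors. Below, $I$ is any one of them, $\bar I$ is its closure in $(0,\infty)$, and $\epsilon=\pm1$ is the sign of $f_{RR}$ on $I$. In each sector, $R$ is a smooth function of $F$, and it is continuous up to $F_c$.

\section{Tsallis holographic dark energy}

If the horizon entropy is proportional to the power $\delta$ of the area \cite{TC} and the infrared cutoff is $H^{-1}$, the holographic density is \cite{THDE}
\begin{equation}
\rho_T=BH^{4-2\delta},\qquad B>0,\quad\delta>0 .
\end{equation}
As in \cite{ES}, this component is conserved separately, which fixes its pressure. In addition, $k\ge0$ conserved fluids with $\rho_i\ge0$ and $p_i=w_i\rho_i$ are allowed, where the $w_i\geq0$ are constants. Dust and radiation are examples.

Let a prime denote the derivative with respect to $N=\ln(a/a_0)$, and define
\begin{equation}
r=12H^2,\quad x=\frac Rr,\quad m_i=4\kappa\rho_i,\quad m=\sum_i m_i,\quad \beta=4\cdot12^{\delta-2}\kappa B .
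\end{equation}
Then eq.~(\ref{Fried}) and the conservation laws become
\begin{equation}
r'=4(R-r),\qquad rF'=\beta r^{2-\delta}+m+2U-rF,\qquad m_i'=-3(1+w_i)m_i ,\label{sys}
\end{equation}
while
\begin{equation}
\dot H=\frac{R-r}{6},\qquad q=1-2x,\qquad \omega_{eff}=\frac{1-4x}{3}.\label{kin}
\end{equation}
The initial data at $N=0$ are arbitrary values $r>0$, $R\in I$ and $m_i\ge0$. The words open, null and almost all refer to this space and its Lebesgue measure.

The fixed points of eq.~(\ref{sys}) are de Sitter spaces. They have $m=0$ and $R=r=r_*$, where $r_*$ is a zero of
\begin{equation}
\Phi(r)=\frac{2f(r)-rf_R(r)-\beta r^{2-\delta}}{r}=1-\frac{\sigma(n+2)\mu}{r^{n+1}}-\beta r^{1-\delta}.\label{Phi}
\end{equation}
This is a sum of at most three powers and is not identically zero, so it has finitely many zeros.

\section{Results - THDE in $f(R)$ gravity}

\subsection{A monotone function and the possible ends}

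Fix a sector $I$. Let $\hat f$ be the $C^1$ function on $(0,\infty)$ that equals $f$ on $I$ and is affine outside $I$. Then $\epsilon\hat f$ is convex. Let $\hat\Phi$ be given by the first expression in eq.~(\ref{Phi}) with $\hat f$ in place of $f$, so that $\hat\Phi=\Phi$ on $\bar I$. Define
\begin{equation}
\begin{gathered}
D=\hat f(r)-f(R)-F\,(r-R),\qquad u=F-\hat f_r(r),\\
W(r)=\int_1^r\frac{\hat\Phi(s)}{2\sqrt s}\,ds,\qquad M=\frac{m}{\sqrt r}.
\end{gathered}
\end{equation}
Convexity gives $\epsilon D\ge0$ and $\epsilon(R-r)u\ge0$. Substituting $U=D-\hat f(r)+rF$ in eq.~(\ref{sys}) gives the identity
\begin{equation}
F'=u+\frac{2D+m}{r}-\hat\Phi(r).\label{id}
\end{equation}

\begin{lemma}\label{mono}
Along every solution $M'\le0$, and the function
\begin{equation}
E=\frac{2|D|}{\sqrt r}+\epsilon W(r)+2M\qquad\text{satisfies}\qquad E'\le-\frac{6\,|(R-r)u|}{\sqrt r}.\label{E}
\end{equation}
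\end{lemma}

\begin{proof}
From the definition, $D'=(R-r)F'-ur'=(R-r)(F'-4u)$. Using eq.~(\ref{id}),
\begin{equation}
\left(\frac{2D}{\sqrt r}+W\right)'=\frac{2(R-r)}{\sqrt r}\left[F'-4u-\frac{2D}{r}+\hat\Phi\right]
=-\frac{6(R-r)u}{\sqrt r}+2(x-1)M .
\end{equation}
Since $m'\le-3m$ and $r'/r=4(x-1)$, one has $M'\le-(1+2x)M$. Therefore the matter terms contribute at most $[2\epsilon(x-1)-2-4x]M$ to $E'$. The bracket equals $-4-2x$ for $\epsilon=1$ and $-6x$ for $\epsilon=-1$, and both values are negative.
\end{proof}

This calculation does not use the particular forms of $f$ and $\rho_T$. It holds for any $f$ with $f_{RR}\ne0$ on an interval of positive curvatures and any continuous density $\rho_T(H)$.

\begin{theorem}\label{ends}
Let a solution be followed for as long as $R$ remains in its sector $I$. Exactly one of the following occurs.
\begin{itemize}
\item[{\rm(dS)}] $N\to\infty$, and both $r$ and $R$ tend to a zero $r_*\in\bar I$ of $\Phi$.
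\item[{\rm(P)}] $N\to\infty$ and $r\to0$.
\item[{\rm(Rip)}] $N\to\infty$, $r\to\infty$ and $x\to1$.
\item[{\rm(S)}] $\sigma=+1$, and $R\to R_c$ at a finite time, with finite positive limits of $a$ and $H$.
\end{itemize}
The end {\rm(P)} is impossible in $I_+$, and {\rm(Rip)} is impossible in $I_-$.
\end{theorem}

\begin{proof}
\emph{Bounds.} For $\sigma=+1$ one has $(r-R_c)'+4(r-R_c)=4(R-R_c)$, and the right-hand side has a fixed sign in each sector. Hence
\begin{equation}
{\rm dist}(r,I)\le Ce^{-4N}.\label{dist}
\end{equation}
This proves the last sentence of the theorem. By Lemma~\ref{mono},
\begin{equation}
2|D|\le\sqrt r\,\left[E(0)-\epsilon W(r)\right].\label{Db}
\end{equation}
Now $D=\hat f(r)+U-rF$. By eq.~(\ref{FU}), $|D|\to\infty$ as $R\to0$ or $R\to\infty$, uniformly for $r$ in a compact subset of $(0,\infty)$. Thus, whenever $r$ lies in such a set, $R$ lies in a compact subset of $\bar I$, and $r'$ and $F'$ are bounded.

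Large values of $r$ need to be controlled only in $I_0$ and $I_+$. Since $\delta>0$, one has $\Phi=o(r)$ and $W=o(r^{3/2})$ as $r\to\infty$. Then eq.~(\ref{Db}) gives $D=o(r^2)$. On the other hand, for large $r$,
\begin{equation}
D\ge\lambda(R-r)^2-C(1+|R-r|).
\end{equation}
Indeed, the inverse power in $f$ is convex on $I_0$, and it is bounded together with its derivative on $\bar I_+$. So, along the solution, $|x-1|$ is arbitrarily small whenever $r$ is large enough.

\emph{Finite intervals.} Suppose that the solution exists in $I$ only for $N<N_s<\infty$. Since $r'>-4r$ always, and $r'<4r$ when $r$ is large, $r$ stays in a compact subset of $(0,\infty)$. Then $r$ and $F$ have limits at $N_s$. The limit of $R$ cannot lie in $I$, since the solution could then be continued. So $R\to R_c$, and $t=\int dN/H$ is finite. This is (S).

\emph{Infinite intervals.} The argument is that of LaSalle's invariance principle. Suppose that $r$ tends neither to $0$ nor to $\infty$. Then there are $N_j\to\infty$ with $r(N_j)\to r_*\in(0,\infty)$. The values $E(N_j)$ are bounded below, so $E$ converges. By the bounds above, there is $\tau>0$ such that the pieces of the solution on $[N_j,N_j+\tau]$ lie in one compact set and are equicontinuous. A subsequence converges uniformly to a solution of eq.~(\ref{sys}) with $m=0$ and $R\in\bar I$.

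By eq.~(\ref{E}), the limit has $(R-r)u=0$. By eq.~(\ref{dist}), it has $r\in\bar I$, where $f_R$ is strictly monotone. Hence $R=r$ on the limit. It follows that $r$ and $F$ are constant, and eq.~(\ref{id}) gives $\Phi(r_*)=0$.

Thus every finite positive accumulation value of $r$ is a zero of $\Phi$. The accumulation values form an interval and the zeros are finite in number, so $r\to r_*$. The same argument, applied to an arbitrary sequence $N_j\to\infty$, gives $R\to r_*$.
\end{proof}

In particular, there are no limit cycles and no chaotic futures. The stability of the de Sitter ends is decided as follows.

\begin{proposition}\label{dS}
Let $r_*\in I$ be a zero of $\Phi$. If $\epsilon\Phi_r(r_*)>0$, it is a sink and attracts a nonempty open set of data. If $\epsilon\Phi_r(r_*)<0$, it is a saddle and attracts a null set.
\end{proposition}

\begin{proof}
Put $r=r_*+\xi$, so that $R=r_*+\xi+\xi'/4$. To first order, eq.~(\ref{id}) becomes
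\begin{equation}
\xi''+3\xi'+\frac{4\Phi_r}{f_{RR}}\,\xi=\frac{4m}{r_*f_{RR}},
\end{equation}
with coefficients evaluated at $r_*$. The eigenvalues are $-3(1+w_i)$ and the roots of $s^2+3s+4\Phi_r/f_{RR}$. In the first case all have negative real part. In the second case exactly one is positive, and by the stable manifold theorem \cite{Perko} the attracted data lie in a countable union of hypersurfaces.
\end{proof}

For $B=0$ this reduces to the known criterion $F/f_{RR}>R$ \cite{MSS}.

\subsection{Low and high curvature}

Define
\begin{equation}
h(x)=n(4n+5)-2(n+1)(2n+1)x,\qquad x_0=\frac{n(4n+5)}{2(n+1)(2n+1)}.
\end{equation}
Then $h(x_0)=0$ and $h(1)=-(n+2)$. The value $x=x_0$ is the CDTT power law \cite{CDTT},
\begin{equation}
\omega_{eff}=-1+\frac{2(n+2)}{3(n+1)(2n+1)},\label{wC}
\end{equation}
which is $-2/3$ for $n=1$.

\begin{theorem}\label{low}
In $I_0$, the end {\rm(P)} is impossible if $\delta>n+2$, or if $\delta=n+2$ and $\beta>(n+2)\mu$. In all other cases in $I_0$, and always in $I_-$, the data with this end form a nonempty open set. For all of them $x\to x_\infty$, where:
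\begin{itemize}
\item[{\rm(a)}] if $\delta<n+2$, then $x_\infty=x_0$;
\item[{\rm(b)}] if $\delta=n+2$, then $x_\infty$ is the unique root in $(0,1]$ of $h(x)=\sigma(\beta/\mu)x^{n+1}$;
\item[{\rm(c)}] if $\delta>n+2$, so that $\sigma=+1$, then $x_\infty=0$ and $\omega_{eff}\to1/3$.
\end{itemize}
\end{theorem}

\begin{proof}
In the excluded cases $\Phi\le-cr^{-n-1}$ near $r=0$, with $c>0$. Then $W\to+\infty$ as $r\to0$, which contradicts $W\le E(0)$.

Next, consider the borderline case $\sigma=-1$, $\delta=n+2$, $\beta=(n+2)\mu$. Here $\Phi\equiv1$ and $W=\sqrt r-1$. So $r$ is bounded, and every solution has the end (P) by Theorem~\ref{ends}. Equation~(\ref{Db}) gives $D\to0$. The inverse power in $f$ alone gives
\begin{equation}
D\ge\mu r^{-n}\left[1-(n+1)x^{-n}+nx^{-n-1}\right].
\end{equation}
The bracket decreases to zero on $(0,1]$ and increases on $[1,\infty)$. Hence $x\to1$. This is the root in (b), because $h(x)+(n+2)x^{n+1}$ is convex and vanishes at $x=1$ with slope $-3n(n+1)$.

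In all remaining cases $\epsilon\Phi\ge cr^{-n-1}$ near $r=0$. Given $M_0>0$, choose $r_1\in I$ such that $\epsilon\Phi>M_0/\sqrt r$ on $(0,r_1]$. Consider the open set
\begin{equation}
T=\{r<r_1,\ x<1,\ M<M_0\}.
\end{equation}
In $T$, both $r$ and $M$ are non-increasing. On its face $x=1$ one has $r'=u=D=0$, and eq.~(\ref{id}) gives
\begin{equation}
|f_{RR}|R'=\epsilon m/r-\epsilon\Phi<0 .
\end{equation}
So $T$ is forward invariant. In $T$ the ends (dS), (Rip) and (S) are impossible, hence all its solutions have the end (P). Conversely, if $r\to0$, then $x<1$ at arbitrarily late times, and the solution enters $T$ provided $M_0>M(0)$. Thus the data with the end (P) form a nonempty open set.

It remains to find the limit of $x$. Eventually $R<r\to0$. Equations~(\ref{FU}) and (\ref{sys}) give
\begin{align}
F'&=\beta r^{1-\delta}+\frac mr-1+2\lambda R(x-1)+\frac{\sigma\mu}{R^{n+1}}\left[2(n+1)x-n\right],\\
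Rf_{RR}&=-\frac{\sigma n(n+1)\mu}{R^{n+1}}\,[1+o(1)].
\end{align}
Also $R^{n+1}m/r\le M_0r^{n+1/2}\to0$. Since $(\ln x)'=F'/(Rf_{RR})-4(x-1)$, it follows that
\begin{equation}
n(n+1)(\ln x)'=h(x)-\frac{\sigma\beta}{\mu}\,r^{n+2-\delta}x^{n+1}[1+o(1)]+o(1).\label{xeq}
\end{equation}
In case (a) the right-hand side is $h(x)+o(1)$. In case (b) it is $h(x)-\sigma(\beta/\mu)x^{n+1}+o(1)$. In both cases the limiting function is positive at $0$, negative at $1$, and either decreasing or convex. So it has a single root $x_\infty$ in $(0,1)$, where its sign changes. At late times $(\ln x)'$ is therefore bounded away from zero, with the sign of $x_\infty-x$, outside any neighborhood of $x_\infty$. Hence $x\to x_\infty$.

In case (c), for each $\eta>0$ the right-hand side of eq.~(\ref{xeq}) tends to $-\infty$ uniformly for $\eta\le x<1$. Hence $x\to0$.
\end{proof}

Since $d(1/H)/dt=2(1-x)$, these solutions last forever and have $tH\to1/[2(1-x_\infty)]$ when $x_\infty<1$. The CDTT exponent is thus preserved exactly when $\delta<n+2$. For $n=1$ and $\delta=3$, part (b) gives
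\begin{equation}
\omega_{eff}\to\frac13-\frac{4}{2+\sqrt{4+\sigma\beta/\mu}} .
\end{equation}

\begin{theorem}\label{high}
In $I_0$ and $I_+$, the end {\rm(Rip)} occurs if and only if $\Phi<0$ for all large $r$. This means $\delta<1$, or $\delta=1$ and $\beta>1$, or $\delta=\beta=\sigma=1$. The corresponding data form a nonempty open set, and they satisfy
\begin{equation}
\dot H=-\frac{\Phi(12H^2)}{36\lambda}\,[1+o(1)].\label{slow}
\end{equation}
Both $a$ and $H$ diverge at a finite time (big rip) if $\delta<1/2$, and at infinite time (little rip) otherwise.
\end{theorem}

\begin{proof}
When $r\to\infty$ and $x\to1$, $f_{RR}$ tends to $2\lambda$ uniformly between $r$ and $R$. Then $u=[2\lambda+o(1)](R-r)$ and $D=[\lambda+o(1)](R-r)^2$, so $D/r=o(1)\,u$. From $u'=F'-4f_{RR}(r)(R-r)$ and eq.~(\ref{id}),
\begin{equation}
u'=-[3+o(1)]u+\frac mr-\Phi .
\end{equation}
At large $r$, $\Phi$ is asymptotic to a nonzero multiple of a power of $r$, and $r\Phi_r/\Phi$ is bounded. Since $r'/r\to0$, one has $\Phi'/\Phi\to0$ and $\ln r=o(N)$. As $m\le m(0)e^{-3N}$, also $m/(r\Phi)\to0$. Therefore $v=u/\Phi$ obeys
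\begin{equation}
v'=-[3+o(1)]v-1+o(1).\label{v}
\end{equation}
Hence $v\to-1/3$, and eq.~(\ref{slow}) follows from eq.~(\ref{kin}). Since $H\to\infty$, $\Phi$ must be negative at large $r$, and $x>1$ eventually.

Conversely, suppose that $\Phi<0$ on $[r_1,\infty)\subset I$. On $x=1$, eq.~(\ref{id}) gives $F'=m/r-\Phi>0$. So the open set $\{r>r_1,\ x>1\}$ is forward invariant. In it $r$ increases, and only (Rip) is possible. Every solution with this end enters that set, which proves openness.

Finally, $\dot H$ is asymptotic to a positive multiple of $H^{2-2\delta}$ for $\delta<1$, and it is bounded for $\delta=1$. Thus $\int^\infty dH/\dot H$ converges exactly when $\delta<1/2$.
\end{proof}

The same calculation measures the effect of THDE on inflation.

\begin{proposition}\label{infl}
Let $m=0$, and let $\delta>1$, or $\delta=1$ and $\beta<1$. In $I_0$ and in $I_+$ there is a solution with $r\to\infty$ and $x\to1$ as $N\to-\infty$, and it satisfies eq.~(\ref{slow}) in this limit.
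\end{proposition}

\begin{proof}
Here $\Phi$ has a positive limit at infinity. In the strip $r\ge r_1$, $-1/2\le v\le-1/6$, with $r_1$ large, $u$ is bounded. Then $r'=4(R-r)$ lies between two negative constants, and eq.~(\ref{v}) holds with errors that tend to zero uniformly as $r\to\infty$. So the flow points inward on both sides of the strip.

The orbit starting at $r=j$, $v=-1/3$ is therefore a graph $v_j(r)$ over $[r_1,j]$. These graphs are uniformly Lipschitz on compact intervals. A subsequence converges, as $j\to\infty$, to an orbit in the strip over $[r_1,\infty)$. On it $N\to-\infty$ as $r\to\infty$. The bounded function $y=v+1/3$ obeys $y'=-3y+o(1)$ in this limit, so $y\to0$.
\end{proof}

For $\delta>1$ this gives $\dot H\to-1/(36\lambda)$, which is the slow-roll rate of Starobinsky inflation without dark energy. For $\delta=1$ the rate is multiplied by $1-\beta$.

\subsection{$f(R)=R+\lambda R^2+\mu/R^n$}

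For $\sigma=-1$ and $1<\delta<n+2$, define the critical amplitude
\begin{equation}
\beta_c=\frac{n+1}{n+2-\delta}\left[\frac{(n+2-\delta)(n+2)\mu}{\delta-1}\right]^{(\delta-1)/(n+1)}.\label{bc}
\end{equation}

\begin{theorem}\label{minus}
Let $\sigma=-1$. For any $\lambda>0$ and any matter content, the futures are as follows.
\begin{enumerate}
\item If $\delta=1$ and $\beta\le1$, or if $1<\delta<n+2$ and $\beta<\beta_c$, every solution tends to the CDTT power law (\ref{wC}).
\item If $\delta<1$, or if $\delta=1$ and $\beta>1$, the CDTT power law and the rip each attract a nonempty open set. The remaining data form a null set and tend to a de Sitter saddle.
\item If $1<\delta<n+2$ and $\beta>\beta_c$, then $\Phi$ has two zeros $r_-<r_+$. The CDTT power law and the de Sitter sink $r_+$ each attract a nonempty open set. The remaining data form a null set and tend to the saddle $r_-$.
\item If $1<\delta<n+2$ and $\beta=\beta_c$, every solution tends to the CDTT power law or to the double zero of $\Phi$, and both ends occur.
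\item If $\delta=n+2$ and $\beta\le(n+2)\mu$, every solution has the end {\rm(P)}, with $x_0<x_\infty\le1$.
\item If $\delta=n+2$ and $\beta>(n+2)\mu$, or if $\delta>n+2$, every solution tends to one and the same de Sitter state.
\end{enumerate}
In particular, all solutions have the limit (\ref{wC}) if and only if case 1 holds.
\end{theorem}

\begin{proof}
Write $\Phi=r^{1-\delta}(\chi-\beta)$, with
\begin{equation}
\chi(r)=r^{\delta-1}+(n+2)\mu\,r^{\delta-n-2}.
\end{equation}
At a zero of $\Phi$, the signs of $\Phi_r$ and $\chi_r$ agree. For $\delta\le1$, $\chi$ decreases from $\infty$, with limit $0$ if $\delta<1$ and limit $1$ if $\delta=1$. For $1<\delta<n+2$, it diverges at both ends and has one critical point, at $r^{n+1}=(n+2-\delta)(n+2)\mu/(\delta-1)$. Its value there is $\beta_c$. For $\delta\ge n+2$, it increases to $\infty$, starting from $(n+2)\mu$ if $\delta=n+2$ and from $0$ otherwise.

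This gives the number and type of the zeros in each case. The end (S) does not exist for $\sigma=-1$. The list now follows from Theorems~\ref{ends}--\ref{high} and Proposition~\ref{dS}.
\end{proof}

For $n=1$ and the three values of $\delta$ used in \cite{ES}, case 1 reads
\begin{equation}
\kappa B\le3\ \ (\delta=1),\qquad
\kappa B<\tfrac{3}{10}12^{2/3}(15\mu)^{1/6}\ \ (\delta=\tfrac43),\qquad
\kappa B<2\mu^{1/4}\ \ (\delta=\tfrac32).
\end{equation}
Above these values the power law still attracts an open set, so a numerical integration may well find it. However, another open set of solutions ends in a little rip for $\delta=1$, and in de Sitter space for $\delta=4/3$ and $\delta=3/2$.

The two kinds of end are physically very different. At the end (P) one has $R\to0$ and $F\to-\infty$, so the graviton becomes a ghost. Let $R_g$ be the unique zero of $F$, and define
\begin{equation}
\beta_g=2f(R_g)R_g^{\delta-2},\qquad \mathcal G=\{R>R_g,\ r>R_g\}.
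\end{equation}
In $\mathcal G$ both $F$ and $f_{RR}$ are positive. This region contains all data with sufficiently large $R$ and $H$, whatever the amount of matter.

\begin{theorem}\label{ghost}
Let $\sigma=-1$ and $\delta>1$.
\begin{itemize}
\item[{\rm(a)}] If $\delta\le2$, a solution with $F>0$ at all future times exists if and only if $\beta\ge\beta_c$.
\item[{\rm(b)}] If $\delta\le2$ and $\beta>\beta_g$, every solution that starts in $\mathcal G$ stays in $\mathcal G$ and tends to the de Sitter sink $r_+$.
\item[{\rm(c)}] If $\delta>2$ or $\beta<\beta_g$, a nonempty open set of data in $\mathcal G$ crosses $F=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For $\beta<\beta_c$, every solution has the end (P), so $F\to-\infty$. For $\beta\ge\beta_c$, take the largest zero of $\Phi$, and put $Y=(n+2)\mu r^{-n-1}$ there. At this zero $0\le r\Phi_r=\delta-1-(n+2-\delta)Y$, so $Y\le1/n$. Then $F=1+2\lambda r-nY/(n+2)>0$ on the corresponding de Sitter solution.

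(b) On $R=R_g$ one has $F=0$ and $U=-f(R_g)$. Hence
\begin{equation}
rF'=\beta r^{2-\delta}+m-2f(R_g),\label{Fg}
\end{equation}
which is positive for all $r\ge R_g$. As long as $R\ge R_g$, also $(r-R_g)'\ge-4(r-R_g)$, so $r$ stays above $R_g$. Thus $\mathcal G$ is forward invariant, and (P) is excluded. The end (Rip) is excluded by $\delta>1$. Finally,
\begin{equation}
R_g\Phi(R_g)=2f(R_g)-\beta R_g^{2-\delta}<0 .
\end{equation}
This implies $\beta>\beta_c$ and $r_-<R_g<r_+$. By Theorem~\ref{ends}, the solution tends to $r_+$.

(c) Take $m$ small. If $\beta<\beta_g$, take $r$ slightly above $R_g$, and if $\delta>2$, take $r$ large. Then the right-hand side of eq.~(\ref{Fg}) is negative, and all nearby data with $F>0$ cross $F=0$.
\end{proof}

Under the hypotheses of (b), the solution of Proposition~\ref{infl} lies in $\mathcal G$ at all times. It runs from Starobinsky inflation to a stable de Sitter state with $F>0$ and $f_{RR}>0$ throughout. By (a), no such history exists when the dark energy is weak.

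For $n=1$, $R_g$ solves $R_g^2(1+2\lambda R_g)=\mu$, and $\beta_g=(4+6\lambda R_g)R_g^{\delta-1}$. If also $\delta=3/2$, the threshold for $\kappa B$ in (b) tends to $2\sqrt3\,\mu^{1/4}$ as $\lambda\sqrt\mu\to0$. This exceeds the necessary value $2\mu^{1/4}$ only by a factor $\sqrt3$.

\subsection{$f(R)=R+\lambda R^2-\mu/R^n$}

For $\sigma=+1$, the high-curvature inflation of Proposition~\ref{infl} takes place in $I_+$, while the end (P) exists only in $I_-$. A history containing both must cross $R_c$. Appleby, Battye and Starobinsky \cite{ABS} showed that a weak singularity generically forms where $f_{RR}=0$, and it was seen numerically in \cite{AT}. The next theorem proves that the exceptions form a null set, for any amount of THDE and matter.

At an end (S), let $\Sigma$ be the limit of $rF'$, that is,
\begin{equation}
\Sigma=\beta r^{2-\delta}+m+2U(R_c)-rF_c ,\label{Sig}
\end{equation}
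with $r$ and $m$ at their final values. Since $F$ approaches $F_c$ from above, $\Sigma\le0$.

\begin{theorem}\label{plus}
Let $\sigma=+1$.
\begin{itemize}
\item[{\rm(a)}] If $\Sigma<0$, then $\dot R$ diverges, and the solution has no continuation with $R$ continuous and $F$ of class $C^1$. The data with this end form an open set, which is nonempty in both sectors if $\delta>1$.
\item[{\rm(b)}] The data that have the end {\rm(S)} with $\Sigma=0$ form a null set. Consequently, almost no solution with $R>R_c$ ever reaches the CDTT power law.
\item[{\rm(c)}] If $\delta>1$, then $\Phi$ has a single zero $r_*$. If $r_*<R_c$, every solution in $I_+$ has the end {\rm(S)}. If $r_*>R_c$, every solution in $I_+$ has the end {\rm(S)} or tends to the sink $r_*$. In both cases almost all solutions in $I_-$ have the end {\rm(S)} or {\rm(P)}.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Here $\dot F$ has a negative limit and $f_{RR}\to0$, so $\dot R=\dot F/f_{RR}$ diverges. A $C^1$ continuation would take $F$ below its minimum $F_c$, which is impossible.

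Near the final point, $F'\le-c<0$, while $r'$ and $m_i'$ are bounded. So every solution that comes close enough to this point reaches $F_c$ with $\Sigma<0$. Openness follows from continuous dependence on the data. For $\delta>1$, the right-hand side of eq.~(\ref{Sig}) is negative at large $r$, so such points exist.

(b) Use the coordinates $(r,F,m_i)$. Since $dU/dF=R$, the divergence of the vector field (\ref{sys}) is
\begin{equation}
2x-5-3\sum_i(1+w_i)\ge-C_0 ,
\end{equation}
where $C_0$ is a constant. So the flow over a time $N$ multiplies volumes by at least $e^{-C_0N}$.

For an integer $K$, let $Z_K$ be the set of data that reach $F_c$ with $\Sigma=0$ at some $N_s\le K$, and that satisfy $1/K\le r\le K$, $F\le K$ and $m_i\le K$ until then. On this compact region the vector field is bounded and uniformly continuous, including at $F=F_c$.

Divide $[0,K]$ into intervals of length $\tau=K/J$, with $J$ an integer. Suppose that $j\tau<N_s\le(j+1)\tau$. On $[j\tau,N_s]$ the solution is within $O(\tau)$ of a point where $F'=0$. So $|F'|\le\eta(\tau)$ there, where $\eta$ depends only on $K$ and the parameters, and $\eta(\tau)\to0$ as $\tau\to0$. At the time $j\tau$ the solution thus lies in the slab
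\begin{equation}
F_c<F\le F_c+\tau\eta(\tau),\qquad r\le K,\qquad m_i\le K ,
\end{equation}
whose volume is at most $K^{k+1}\tau\eta(\tau)$. Pulling back to $N=0$ and summing over the $J$ intervals bounds the outer measure of $Z_K$ by $e^{C_0K}K^{k+2}\eta(\tau)$. Letting $\tau\to0$ shows that $Z_K$ is null.

The set in (b) is the union of the $Z_K$, so it is null. By (a) and Theorem~\ref{ends}, a solution from $I_+$ outside this set can neither enter $I_-$ nor have the end (P).

(c) For $\delta>1$, $\Phi$ increases from $-\infty$ to $1$, with $\Phi_r>0$. Its zero is a sink if it lies in $I_+$ and a saddle if it lies in $I_-$, by Proposition~\ref{dS}. The end (Rip) is excluded by Theorem~\ref{high}. The statements now follow from Theorem~\ref{ends}.
\end{proof}

\section{Conclusions}

The future of the gCDTT model with Tsallis holographic dark energy and ordinary matter has been classified for all expanding flat solutions with $R>0$. Each of them tends to de Sitter space, decays to $H=0$ with a definite equation of state, ends in a rip, or reaches $f_{RR}=0$ in a finite time. The late power law keeps its CDTT exponent exactly when $\delta<n+2$. For $\sigma=-1$, it is the fate of every solution exactly when $\delta=1$ and $\beta\le1$, or $1<\delta<n+2$ and $\beta<\beta_c$. This turns the numerical conclusion of \cite{ES} into a theorem and gives its precise limits.

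For $\delta>1$, THDE leaves the slow-roll rate at high curvature unchanged, while it can decide the late evolution. The power law is always accompanied by a ghost ($\sigma=-1$) or by $f_{RR}<0$ ($\sigma=+1$), and in the second case almost no solution reaches it from high curvature. For $\sigma=-1$, $1<\delta\le2$ and $\beta>\beta_g$, THDE removes the ghost phase and leads every high-curvature solution to a stable de Sitter state. This range includes Barrow's entropy with $1<\delta\le3/2$ \cite{Barrow}.

These results concern the homogeneous and isotropic background. Inhomogeneous perturbations require a covariant definition of the Hubble cutoff and have not been treated, nor have local tests of gravity. The sizes of the basins in the degenerate cases, where $\Phi$ has a double zero or vanishes at $R_c$, have not been determined. It also remains open which of the allowed ends is selected by the inflationary solution when $\beta_c\le\beta\le\beta_g$.

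\end{document}
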